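# Average shadowing by Baire category: a short proof of the Wu–Oprocha–Chen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Oprocha and Chen proved that, for every continuous self-map of a compact metric space, almost specification implies asymptotic average shadowing, which implies average shadowing, which implies $\underline d$- and $\overline d$-shadowing. We give a short, self-contained proof. The first implication comes from summing one inequality over blocks, without chain mixing, minimal points or invariant measures. The second comes from one application of Baire's theorem to the space of asymptotic average pseudo-orbits. We also reprove their characterizations of average shadowing and their theorem on almost specification on the measure center.

## 1. Definitions and statements

Let $(X,d)$ be a nonempty compact metric space and let $f\colon X\to X$ be continuous, **not necessarily onto**. We rescale the metric so that $\operatorname{diam}X\le1$. Let $\Omega=X^{\mathbb N_0}$, with the compact product topology. We write $\underline d$ and $\overline d$ for the lower and upper density of a subset of $\mathbb N_0$.

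**Pseudo-orbits.** For $x\in\Omega$ put
$$e_i(x)=d(fx_i,x_{i+1}),\qquad E_n(x)=\frac1n\sum_{i<n}e_i(x),\qquad E(x)=\limsup_{n\to\infty}E_n(x).$$
The elements of $P=\{x\in\Omega:E(x)=0\}$ are the *asymptotic average pseudo-orbits*. A sequence $x$ is

- a *$\delta$-asymptotic-average pseudo-orbit* if $E(x)<\delta$;
- a *$\delta$-average pseudo-orbit* if there is $N$ such that $\frac1n\sum_{i<n}e_{l+i}(x)<\delta$ for all $n\ge N$ and $l\ge0$;
- a *$\delta$-ergodic pseudo-orbit* if $\{i:e_i(x)\ge\delta\}$ has density zero.

**Tracing.** A point $z\in X$ *$\varepsilon$-traces* $x\in\Omega$

- *in the average sense* if $\limsup_n\frac1n\sum_{i<n}d(f^iz,x_i)<\varepsilon$;
- *in the $\mathscr M_\alpha$ sense*, where $0\le\alpha<1$, if $\underline d\{i:d(f^iz,x_i)<\varepsilon\}>\alpha$.

We call $x$ *$\varepsilon$-traced* if such a point $z$ exists.

**Shadowing.** The map $f$ has

- the *asymptotic average shadowing property* (AASP) [Gu] if for every $x\in P$ there is $z$ with $\frac1n\sum_{i<n}d(f^iz,x_i)\to0$;
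- the *average shadowing property* (ASP) [Bl] if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-average pseudo-orbit is $\varepsilon$-traced in the average sense;
- *$\mathscr M_\alpha$-shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-ergodic pseudo-orbit is $\varepsilon$-traced in the $\mathscr M_\alpha$ sense.

The case $\alpha=0$ is called *$\underline d$-shadowing*. Requiring instead that $\overline d\{i:d(f^iz,x_i)<\varepsilon\}>1/2$ defines *$\overline d$-shadowing* [DH].

**Almost specification** [PS, Th]. The map $f$ has *almost specification* if there are functions $h(\varepsilon)\in\mathbb N$ and $g(n,\varepsilon)\ge0$, with $g(n,\varepsilon)/n\to0$ for each $\varepsilon>0$, such that the following holds. For every finite list of triples $(u_j,n_j,\varepsilon_j)$ with $u_j\in X$, $\varepsilon_j>0$ and $n_j\ge h(\varepsilon_j)$, there is $z\in X$ such that, for every $j$,
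$$\#\{0\le t<n_j:\ d(f^{\,n_1+\dots+n_{j-1}+t}z,\ f^tu_j)>\varepsilon_j\}\le g(n_j,\varepsilon_j).\tag{1}$$
Each condition (1) defines a closed set of points $z$. By compactness, **infinite lists can therefore be traced too**.

The usual definition has "$\ge\varepsilon_j$" in (1) and takes $g$ integer-valued, nondecreasing in $n$, and constant for large $\varepsilon$. It is equivalent to ours: with $\varepsilon'=\min(\varepsilon,1)/2$, replace $g(n,\varepsilon)$ by $1+\lfloor\max_{m\le n}g(m,\varepsilon')\rfloor$ and $h(\varepsilon)$ by any large enough integer $\ge h(\varepsilon')$.

The following three theorems are from Wu, Oprocha and Chen [WOC], whose 2014 arXiv numbering we use. The first is the main result.

**Theorem 1** ([WOC, Corollary 6.9, Theorem 4.2, Corollary 5.7]).
$$\text{almost specification}\ \Longrightarrow\ \text{AASP}\ \Longrightarrow\ \text{ASP}\ \Longrightarrow\ \underline d\text{-shadowing and }\overline d\text{-shadowing}.$$

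**Theorem 2** ([WOC, Theorems 4.1, 4.3, 5.2, 5.5]). *Fix a sense of tracing: either the average sense, or the $\mathscr M_\alpha$ sense for one $\alpha\in[0,1)$. The following are equivalent.*

- *(a) For every $\varepsilon>0$, every $x\in P$ is $\varepsilon$-traced.*
- *(b) For every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-asymptotic-average pseudo-orbit is $\varepsilon$-traced.*
- *(c) The same as (b), for $\delta$-average pseudo-orbits.*
- *(d) The same as (b), for $\delta$-ergodic pseudo-orbits.*

*Moreover, these conditions hold in the average sense if and only if they hold in the $\mathscr M_\alpha$ sense for every $\alpha\in[0,1)$.*

In the average sense, (c) is ASP and (a) is the *weak asymptotic average shadowing property* of [WOC]. The six conditions of [WOC, Theorem 5.5] are (a), (b), (c) in the average sense, together with (a), (c), (d) in the $\mathscr M_\alpha$ sense for all $\alpha$.

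The *measure center* $Y$ is the closure of the union of the supports of all $f$-invariant Borel probability measures.

**Theorem 3** ([WOC, Theorem 6.7]; the "if" part is from [KKO, §5]). *The map $f$ has almost specification if and only if $f|_Y$ does.*

## 2. Earlier proofs and what is new

Kulczycki, Kwietniak and Oprocha [KKO] proved the first two implications of Theorem 1 for surjective maps, using chain mixing. Wu, Oprocha and Chen removed surjectivity. Their proofs are the simplest I know in this generality, and later work such as [CT] quotes [WOC] for AASP $\Rightarrow$ ASP.

There are related later results. Weak specification is related to AASP in [KLO], and partial specification is shown to imply ASP in [CK]. The preprint [DB] announces equivalences for free semigroup actions, including the converse ASP $\Rightarrow$ AASP. We neither use nor address that converse.

The contribution of this paper is the proofs. They differ from the earlier ones in three ways.

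1. **Almost specification $\Rightarrow$ AASP.** The proof in [WOC] first passes to the measure center using the Auslander–Ellis theorem. It then applies the surjective case [KKO, Theorem 3.5], which needs chain mixing and a procedure for repairing pseudo-orbits [KKO, Lemmas 3.2, 3.3]. Finally it invokes a theorem of [KKO, §5] to lift AASP back to $X$. Section 3 works directly on $X$ with the given pseudo-orbit. The passage to the measure center, chain mixing, the repair and the lifting all disappear.

2. **AASP $\Rightarrow$ ASP and Theorem 2.** The proof in [WOC] concatenates pieces of infinitely many untraceable pseudo-orbits, with recursively chosen lengths, and estimates both the error and the tracing distance of the result. Variants of that construction are needed again for Theorem 4.3 and for three implications of Theorem 5.2. Here one lemma (Section 4) covers all these cases. It inserts a single finite block into a single fixed sequence, and $\delta$ is the radius of a ball supplied by Baire's theorem.

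3. **The measure center.** Theorem 3 is no longer needed for Theorem 1. In its proof, the existence of an invariant measure replaces the Auslander–Ellis theorem.

Beyond elementary compactness, Theorems 1 and 2 use only Baire's theorem: *if a nonempty complete metric space is a countable union of closed sets, then one of them contains a ball.*

Several ideas are borrowed. The use of infinite lists and the choice of the lengths $L_k$ below follow [KKO, Lemma 3.4, Theorem 3.5]. Lemma 4 is a linear form of the standard fact that short pseudo-orbits with small errors stay near true orbits. That fact also underlies the identification of asymptotic average and vague pseudo-orbits in [CT]. Lemma 5 is modelled on the category proof of the uniform boundedness principle [BS]. The periodic repetition in Section 6 is from [WOC].

## 3. Almost specification implies AASP

**Lemma 4.** *For every $L\in\mathbb N$ and $\eta>0$ there is $C=C(L,\eta)>0$ such that, for every $x\in\Omega$ and every block $I=[l,l+L)\subset\mathbb N_0$,*
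$$\sum_{i\in I}d(f^{i-l}x_l,x_i)\le\eta L+C\sum_{i\in I}e_i(x).$$

*Proof.* By shifting $x$ we may assume $l=0$. Call the left and right sums $U(x)$ and $V(x)$. Both are continuous on $\Omega$, we have $U\le L$, and $V(x)=0$ implies $U(x)=0$. Hence $V\ge c$ for some $c>0$ on the compact set $\{U\ge\eta L\}$. Take $C=L/c$. ∎

Now suppose that $f$ has almost specification. For $k\ge1$ choose $L_k\ge h(1/k)$ with $g(L_k,1/k)\le L_k/k$, and choose $C_k\ge C(L_k,1/k)$. Make both sequences nondecreasing.

Take any $x\in\Omega$ and any nondecreasing function $\kappa\colon\mathbb N_0\to\mathbb N$. Cut $\mathbb N_0$ into consecutive blocks, giving the block that starts at $l$ the length $L_{\kappa(l)}$. For $i$ in that block put $k_i=\kappa(l)$.

Let $z$ trace the infinite list of triples $(x_l,L_{\kappa(l)},1/\kappa(l))$, where $l$ runs over the starting points of the blocks. On a block $I=[l,l+L_k)$, where $k=\kappa(l)$, we have $d(f^iz,f^{i-l}x_l)\le1/k$ with at most $L_k/k$ exceptions. So these distances sum to at most $2L_k/k$, and Lemma 4 gives
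$$\sum_{i\in I}d(f^iz,x_i)\le\frac{3L_k}{k}+C_k\sum_{i\in I}e_i(x).$$
Sum this over the blocks contained in $[0,n)$. At most $L_{\kappa(n)}$ indices remain, and each contributes at most $1$. Thus, for all $n\ge1$,
$$\frac1n\sum_{i<n}d(f^iz,x_i)\ \le\ \frac1n\sum_{i<n}\frac3{k_i}\ +\ \Big(C_{\kappa(n)}E_n(x)+\frac{L_{\kappa(n)}}n\Big).\tag{2}$$

For $x\in P$ it remains to let $\kappa$ grow slowly. Choose $0=N_1<N_2<\cdots$ such that $C_kE_n(x)+L_k/n\le1/k$ whenever $k\ge2$ and $n\ge N_k$. Put $\kappa=k$ on $[N_k,N_{k+1})$. The bracket in (2) is then at most $1/\kappa(n)$ for $n\ge N_2$, so it tends to $0$. The other term on the right tends to $0$ because $k_i\to\infty$. Hence $f$ has AASP. ∎

## 4. A uniform boundedness lemma

**Lemma 5.** *Let $F_1,F_2,\dots$ be closed subsets of $\Omega$ whose union contains $P$. Then there are $N$ and $\delta>0$ such that every $x\in\Omega$ with $E(x)<\delta$ agrees with some element of $F_N$ in all but finitely many coordinates.*

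*Proof.* The set $P$ is nonempty, since it contains all orbits. Give it the metric
$$\rho(x,y)=\max\Big\{\sup_{n\ge0}\frac{d(x_n,y_n)}{n+1},\ \ \sup_{n\ge1}|E_n(x)-E_n(y)|\Big\}.$$
The first entry is a metric for the compact space $\Omega$. So $x\mapsto(x,(E_n(x))_n)$ embeds $P$ isometrically in $\Omega\times c_0$, where $c_0$ is the Banach space of null sequences. The image is $\{(x,a):a_n=E_n(x)\text{ for all }n\}$, which is closed because each $E_n$ is continuous. Thus $(P,\rho)$ is complete, and each $F_N\cap P$ is closed in it. By Baire's theorem there are $N$, $p\in P$ and $\delta>0$ with
$$\{y\in P:\rho(y,p)\le\delta\}\subset F_N.$$

Let $E(x)<\delta$. Choose $m\ge1$ such that
$$E_n(p)<\delta\quad\text{and}\quad E_n(x)+2/n<\delta\qquad\text{for all }n\ge m.$$
For $M>m$ put
$$y^M=(p_0,\dots,p_{m-1},\ x_m,\dots,x_{M-1},\ p_M,p_{M+1},\dots).$$
This sequence has the same tail as $p$, so it lies in $P$.

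We check that $\rho(y^M,p)\le\delta$. The two sequences differ only at coordinates $n\ge m$, where $1/(n+1)<\delta$. For $n<m$ we have $E_n(y^M)=E_n(p)$. Apart from the two junctions, each $e_i(y^M)$ equals $e_i(p)$ or $e_i(x)$. So for $n\ge m$,
$$-\delta<-E_n(p)\le E_n(y^M)-E_n(p)\le E_n(x)+2/n<\delta.$$

Hence $y^M\in F_N$ for all $M>m$. As $M\to\infty$, the sequence $y^M$ converges in the product topology to $(p_0,\dots,p_{m-1},x_m,x_{m+1},\dots)$. This limit lies in $F_N$, since $F_N$ is closed in $\Omega$. ∎

## 5. Proofs of Theorems 2 and 1

For numbers $a_i\in[0,1]$ and $\varepsilon>0$, the pointwise bounds $\varepsilon\mathbf 1_{\{a_i\ge\varepsilon\}}\le a_i\le\varepsilon+\mathbf 1_{\{a_i\ge\varepsilon\}}$ give
$$\varepsilon\,\overline d\{i:a_i\ge\varepsilon\}\ \le\ \limsup_n\frac1n\sum_{i<n}a_i\ \le\ \varepsilon+\overline d\{i:a_i\ge\varepsilon\}.\tag{3}$$

*Proof of Theorem 2.*

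**(a) $\Rightarrow$ (b).** Fix $\varepsilon>0$. Let $F_N$ be the set of $x\in\Omega$ for which there is $z\in X$ such that, for all $n\ge N$,
$$\frac1n\sum_{i<n}d(f^iz,x_i)\le\frac\varepsilon2\qquad\text{(average sense)},$$
$$\frac1n\#\Big\{i<n:d(f^iz,x_i)\le\frac\varepsilon2\Big\}\ge\alpha+\frac1N\qquad(\mathscr M_\alpha\text{ sense}).$$
In either case $F_N$ is the projection of a closed subset of the compact space $X\times\Omega$, so it is closed. Every $\varepsilon/2$-traced sequence lies in some $F_N$, so by (a) these sets cover $P$. Every element of $F_N$ is $\varepsilon$-traced, and changing finitely many coordinates preserves this. Lemma 5 gives (b).

**(b) $\Rightarrow$ (c) and (d).** A $\delta/2$-average pseudo-orbit satisfies $E(x)\le\delta/2<\delta$. By (3), so does a $\delta/2$-ergodic pseudo-orbit.

**(d) $\Rightarrow$ (a).** By (3), every $x\in P$ is a $\delta$-ergodic pseudo-orbit for every $\delta>0$.

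**(c) $\Rightarrow$ (a).** Let $x\in P$ and $\varepsilon>0$. Take $\delta$ from (c) for $\varepsilon/2$, and an integer $L>2/\delta$. Define
$$y_{jL+t}=f^tx_{jL}\qquad(j\ge0,\ 0\le t<L).$$
Then $e_i(y)=0$ unless $L$ divides $i+1$. Any $n\ge L$ consecutive errors of $y$ therefore sum to at most $n/L+1\le2n/L<\delta n$. So $y$ is a $\delta$-average pseudo-orbit, and some $z$ $\varepsilon/2$-traces it.

For every $\eta>0$, summing Lemma 4 over blocks gives
$$\frac1n\sum_{i<n}d(y_i,x_i)\le\eta+C(L,\eta)E_n(x)+\frac Ln.$$
Hence the left side tends to $0$. By (3), the set $\{i:d(y_i,x_i)\ge\varepsilon/2\}$ has density zero. The triangle inequality now shows, in either sense, that $z$ $\varepsilon$-traces $x$.

**The last assertion.** Apply (3) to $a_i=d(f^iz,x_i)$, and note that $\underline d\{i:a_i<\varepsilon\}=1-\overline d\{i:a_i\ge\varepsilon\}$. The left inequality shows that $(1-\alpha)\varepsilon$-tracing in the average sense implies $\varepsilon$-tracing in the $\mathscr M_\alpha$ sense. The right inequality shows, for $0<\varepsilon<1$, that $\varepsilon$-tracing in the $\mathscr M_{1-\varepsilon}$ sense implies $2\varepsilon$-tracing in the average sense. So (a) holds in the average sense exactly when it holds in every $\mathscr M_\alpha$ sense. ∎

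*Proof of Theorem 1.* The first implication was proved in Section 3. AASP gives (a) in the average sense, and hence (c), which is ASP. By Theorem 2, ASP gives (d) in every $\mathscr M_\alpha$ sense. For $\alpha=0$ this is $\underline d$-shadowing. For $\alpha=1/2$ it implies $\overline d$-shadowing, since $\overline d\ge\underline d$. ∎

## 6. The measure center

This section is not used above. We need the Krylov–Bogolyubov theorem in the following form [Wa, Theorems 6.5 and 6.9]. If $T\colon X\to X$ is continuous and $u_n\in X$, then the sequence of empirical measures $\frac1n\sum_{i<n}\delta_{T^iu_n}$ is weak\* relatively compact, and all its limit points are $T$-invariant.

The set $Y$ is nonempty and compact, $f(Y)\subset Y$, and $\mu(Y)=1$ for every $f$-invariant probability measure $\mu$.

*Proof of Theorem 3.*

**From $X$ to $Y$.** Take a finite list $(u_j,n_j,\varepsilon_j)$ with $n_j\ge h(\varepsilon_j)$. Put $K=\sum_jn_j$, and let $Z\subset X$ be the closed set of points satisfying (1) for this list. Tracing the list repeated forever gives a point $z$ with $f^{iK}z\in Z$ for all $i\ge0$.

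A limit $\nu$ of empirical measures of $z$ under $f^K$ is $f^K$-invariant, and $\nu(Z)=1$ because $Z$ is closed. The measure $\mu=\frac1K\sum_{i<K}f^i_*\nu$ is $f$-invariant and $\nu\le K\mu$, so $\nu(Y)=1$. Hence $Z\cap Y\ne\emptyset$. Thus $f|_Y$ has almost specification, with the same $g$ and $h$.

**From $Y$ to $X$.** Suppose that $f|_Y$ has almost specification with functions $g$ and $h$. We claim that
$$\tau_n:=\sup_{u\in X}\ \min_{z\in Y}\ \frac1n\sum_{i<n}d(f^iz,f^iu)\longrightarrow0.$$

First, $r_n:=\max_{u\in X}\frac1n\sum_{i<n}d(f^iu,Y)$ tends to $0$. Indeed, every limit point of the empirical measures of maximizing points is invariant, so it gives integral $0$ to the continuous function $d(\cdot,Y)$.

Given $u\in X$, let $y_i$ be a point of $Y$ nearest to $f^iu$. Since $fy_i\in Y$,
$$e_i(y)\le d(fy_i,f^{i+1}u)+d(f^{i+1}u,y_{i+1})\le2\,d(fy_i,f^{i+1}u).$$
By uniform continuity, for each $\eta>0$ there is $A$ with $d(fa,fb)\le\eta+A\,d(a,b)$ for all $a,b\in X$. Hence $E_n(y)\le2\eta+2Ar_n$, and so $E_n(y)\to0$ uniformly in $u$.

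Apply (2) to the system $f|_Y$ and the sequence $y$, with $\kappa$ constantly equal to $k$. It gives $z\in Y$ with
$$\frac1n\sum_{i<n}d(f^iz,f^iu)\le\frac3k+C_kE_n(y)+\frac{L_k}n+r_n.$$
Thus $\limsup_n\tau_n\le3/k$ for every $k$, which proves the claim.

Now take a list $(u_j,n_j,\varepsilon_j)$ in $X$ with $n_j\ge h(\varepsilon_j/2)$. Choose $v_j\in Y$ with $\sum_{t<n_j}d(f^tv_j,f^tu_j)\le n_j\tau_{n_j}$. At most $2n_j\tau_{n_j}/\varepsilon_j$ of these distances exceed $\varepsilon_j/2$. So a point of $Y$ tracing the list $(v_j,n_j,\varepsilon_j/2)$ satisfies (1) for the original list, with $g$ replaced by
$$G(n,\varepsilon)=g(n,\varepsilon/2)+2n\tau_n/\varepsilon.$$
Since $G(n,\varepsilon)/n\to0$, the map $f$ has almost specification. ∎

## References

- [BS] S. Banach, H. Steinhaus, *Sur le principe de la condensation de singularités*, Fund. Math. 9 (1927), 50–61.
- [Bl] M. L. Blank, *Metric properties of ε-trajectories of dynamical systems with stochastic behaviour*, Ergodic Theory Dynam. Systems 8 (1988), 365–378.
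- [CK] M. E. Can, M. Kulczycki, *The interplay between partial specification, average shadowing, and Besicovitch completeness*, arXiv:2604.13189.
- [CT] M. E. Can, A. Trilles, *On the weakness of the vague specification property*, arXiv:2411.01556.
- [DB] P. K. Das, P. Bag, *Equivalence of variants of shadowing of free semigroup actions*, arXiv:2504.07799.
- [DH] D. Ahmadi Dastjerdi, M. Hosseini, *Sub-shadowings*, Nonlinear Anal. 72 (2010), 3759–3766.
- [Gu] R. Gu, *The asymptotic average shadowing property and transitivity*, Nonlinear Anal. 67 (2007), 1680–1689.
- [KKO] M. Kulczycki, D. Kwietniak, P. Oprocha, *On almost specification and average shadowing properties*, Fund. Math. 224 (2014), 241–278; arXiv:1307.0120.
- [KLO] D. Kwietniak, M. Łącka, P. Oprocha, *Generic points for dynamical systems with average shadowing*, arXiv:1603.04091.
- [PS] C.-E. Pfister, W. G. Sullivan, *On the topological entropy of saturated sets*, Ergodic Theory Dynam. Systems 27 (2007), 929–956.
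- [Th] D. J. Thompson, *Irregular sets, the β-transformation and the almost specification property*, Trans. Amer. Math. Soc. 364 (2012), 5395–5414.
- [Wa] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
- [WOC] X. Wu, P. Oprocha, G. Chen, *On various definitions of shadowing with average error in tracing*, Nonlinearity 29 (2016), 1942–1972; arXiv:1406.5822.
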